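# RECORDS AND THE PRODUCT-LIMIT ESTIMATOR FOR TWICE CENSORED DATA

Claude

*Autonomous unpublished manuscript*

Short proofs are given of the strong convergence and the asymptotic normality of the Patilea–Rolin estimator for twice censored data. The Kaplan–Meier and Nelson–Aalen functionals that control this estimator are shown to be averages, over all orderings of the sample, of functions of the records. Strong convergence on the whole half-line then follows from the backward martingale theorem. The same representation gives a moment bound that makes the usual endpoint tightness argument unnecessary, and asymptotic normality is obtained under a weaker integrability condition.

**1. Introduction.** Let $T$, $V_1$ and $U_1$ be independent lifetimes. Suppose that one observes $Y=\max[\min(T,V_1),U_1]$ together with a label $A$, equal to 2 if $\min(T,V_1)\le U_1$, to 0 if $U_1<T\le V_1$, and to 1 otherwise. This is Model I of Patilea and Rolin [10], who constructed a product-limit estimator of the law of $T$. Their main results are its strong convergence on the whole half-line (Theorem 6.2 and Corollary 6.4 of [10]) and its asymptotic normality (Theorem 7.3 of [10]). We reprove both, for arbitrary observed distributions, with ties allowed.

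The difficulty is that the denominators defining the estimator may vanish at the ends of the support. For strong convergence, [10] quotes a theorem of Rolin that extends the strong law of Stute and Wang [13]. That law is proved by establishing a reverse supermartingale property and then identifying the limit (see also [6]). For normality, [10] supplements the delta method with endpoint arguments of the kind due to Gill [4] and Ying [15]. Volgushev and Dette [14] extend this approach to models with covariates.

We use neither the Stute–Wang law nor counting process martingales. Both are replaced by one observation: the records of an i.i.d. sequence drawn from the empirical distribution have the same law as the records of the sample read in random order. The link between records and hazard measures is classical [12], and our representation can be viewed as a probabilistic form of Efron's redistribution algorithm [3]. A combinatorial study of Kaplan–Meier integrals was made earlier by Mauro [9]. We do not know of a previous use of records for the present limit theorems.

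Section 2 recalls the estimator and bounds it by two simpler ones. Section 3 gives the record representation. Strong convergence is proved in Section 4 and asymptotic normality in Section 5.

**2. Inversion formulae and estimators.** Let $X_i=(Y_i,A_i)$, $i\ge1$, be i.i.d. with law $P$ on $E=[0,\infty)\times\{0,1,2\}$. Put $H_k(dt)=P(dt\times\{k\})$, $H_{01}=H_0+H_1$ and $H=H_{01}+H_2$. As in [10], we assume only that $H_0(\{0\})=H_1(\{0\})=0$. A subscript $n$ means that $P$ is replaced by the empirical distribution $P_n$. The deterministic statements below apply to $P_n$ as well as to $P$. We write $\mu(f)=\int f\,d\mu$.

For an interval $J$ and a measure $\mu$ with continuous part $\mu^c$ and atoms at most 1, the product-integral is
$$\Pi_J(\mu)=e^{-\mu^c(J)}\prod_{u\in J}\bigl(1-\mu(\{u\})\bigr).$$
Define
$$h(t)=H([0,t))+H_{01}(\{t\}),\qquad M_2(dt)=\frac{H_2(dt)}{H([0,t])},\qquad M_{01}(dt)=\frac{H_{01}(dt)}{h(t)}.$$
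For $j\in\{2,01\}$, let $F_j([0,t])=\Pi_{(t,\infty)}(M_j)$. By the usual correspondence between distributions and hazard measures [7], $F_j$ is the only distribution on $[0,\infty)$ such that
$$F_j(dt)=F_j([0,t])\,M_j(dt)\qquad\text{on }(0,\infty).\tag{1}$$

The reverse hazard measure $H(dt)/H([0,t])$ of $H$ has continuous part $M_2^c+M_{01}^c$, and one minus its atom at $t$ equals $(1-M_2(\{t\}))(1-M_{01}(\{t\}))$. Hence $H([0,t])=F_2([0,t])F_{01}([0,t])$. For $t>0$, put $q(t)=F_2([0,t))=\Pi_{[t,\infty)}(M_2)$. Since $h(t)=H([0,t])(1-M_2(\{t\}))$, we obtain
$$h(t)=q(t)F_{01}([0,t]),\qquad H_{01}(dt)=q(t)F_{01}(dt).\tag{2}$$

The functionals of interest are
$$R(t)=q(t)F_{01}([t,\infty))=q(t)-H([0,t)),\qquad \Lambda(dt)=\frac{H_0(dt)}{R(t)},\qquad F((t,\infty])=\Pi_{[0,t]}(\Lambda).$$
In [10], $\Lambda$ and $F$ are called $L_T^{I-}$ and $F_T^I$. Their estimators are $\Lambda_n$ and $F_n$.

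Let $\bar h(t)=H_{01}([t,\infty))$ and $p=\bar h(0)$. By (2), $\Lambda(dt)\le F_{01}(dt)/F_{01}([t,\infty))$ and $F_{01}\ge H_{01}$. Therefore
$$\Lambda([0,t])\le 1/\bar h(t),\qquad \Lambda(\{t\})\le1,\qquad \Lambda(\{t\})<1\ \text{ if }H_{01}((t,\infty))>0.\tag{3}$$

The next lemma compares $\Lambda$ with the sum of a reverse Kaplan–Meier measure and a Nelson–Aalen measure,
$$K(dt)=\frac{H_0(dt)}{q(t)}+\frac{H_0(dt)}{\bar h(t)}.$$

LEMMA 2.1. *We have $q\bar h\le R\le\min(q,\bar h)$ and $p\Lambda\le K\le2\Lambda$.*

PROOF. The first assertion follows from (2), because $q$ is nondecreasing and at most 1. Also $q(t)\ge h(t)\ge H_{01}([0,t])$, so $q+\bar h\ge p$. Both $q$ and $\bar h$ are positive $H_0$-a.e., and where they are positive,
$$\frac pR\le\frac{q+\bar h}{q\bar h}=\frac1q+\frac1{\bar h}\le\frac2R.\qquad\square$$

We need two standard facts of calculus. Let $\|\cdot\|$ be the supremum norm, and let $\|b\|_v$ be $\|b\|$ plus the total variation of $b$ on the interval considered. If $a$ is right-continuous and of bounded variation, with $a(0-)=0$, then
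$$\Bigl|\int_Jb\,da\Bigr|\le2\|a\|\,\|b\|_v.\tag{4}$$
Indeed, $b$ is a constant plus a signed mixture of indicators of intervals. By (4), the integral extends continuously to every càdlàg $a$ on $[0,\infty]$. This extension is the one given by partial integration.

The second fact is Duhamel's equation [7]. For finite measures with atoms at most 1,
$$\Pi_J(\nu)-\Pi_J(\mu)=-\int_J\Pi_{J\cap[0,u)}(\nu)\,\Pi_{J\cap(u,\infty)}(\mu)\,(\nu-\mu)(du).\tag{5}$$
The integrand has $\|\cdot\|_v\le3$, so (4) gives
$$|\Pi_J(\nu)-\Pi_J(\mu)|\le6\sup_t|(\nu-\mu)(J\cap[0,t])|.\tag{6}$$

**3. Record representations.** Rank the points of $E$ by comparing lexicographically one of the two keys
$$\kappa_1(y,a)=(y,\mathbb 1_{\{a=2\}}),\qquad \kappa_2(y,a)=(\mathbb 1_{\{a=2\}},-y).$$
Write $x\prec x'$ if the key of $x$ is strictly smaller than that of $x'$, and $x\preceq x'$ if equality is allowed. Call $X_i$ a *record* if $X_i\prec X_j$ for all $j<i$. The function $m(x)=\mathbb P(X_1\preceq x)$ is positive $P$-a.e.

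Fix a key, a Borel set $B\subset E$ and a Borel function $g\ge0$ on $E$. For $n\le\infty$, define
$$\xi_n=\sum_{i\le n}g(X_i)\,\mathbb 1\{X_i\text{ is a record and no earlier record lies in }B\},\qquad \theta(P)=\mathbb E\,\xi_\infty.$$
Let $\pi(x)$ be the probability that no record $\succ x$ lies in $B$. Let $\mathcal S_n$ be the $\sigma$-field of events in the sequence space that are invariant under permutations of the first $n$ coordinates.

PROPOSITION 3.1. (a) $\theta(P)=\int(g\pi/m)\,dP$.

(b) $\theta(P_n)=\mathbb E[\xi_n\mid\mathcal S_n]$.

(c) *If $\theta(P)<\infty$, then $\theta(P_n)\to\theta(P)$ a.s.*

PROOF. (a) Let $c_i(x)$ be the probability that $X_1,\dots,X_{i-1}$ are all $\succ x$ and that no record among them lies in $B$. Conditioning the $i$th term of $\xi_\infty$ on $X_i$ gives $\theta(P)=\int g\sum_ic_i\,dP$. If $m(x)>0$, splitting according to the first $i$ with $X_i\preceq x$ gives $\pi(x)=m(x)\sum_ic_i(x)$.

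(b) Generate an infinite i.i.d. sequence from $P_n$ by drawing indices uniformly from $\{1,\dots,n\}$. A repeated index never produces a record, and deleting it does not change the records. After all repetitions are deleted, the indices form a uniform random permutation. So $\theta(P_n)$ is the average of $\xi_n$ over the $n!$ orderings of the sample, and this average is $\mathbb E[\xi_n\mid\mathcal S_n]$.

(c) Since $\xi_n\uparrow\xi_\infty$, for $n\ge l$ we have
$$\mathbb E[\xi_l\mid\mathcal S_n]\le\theta(P_n)\le\mathbb E[\xi_\infty\mid\mathcal S_n].$$
By the backward martingale theorem and the Hewitt–Savage zero–one law, the two bounds converge a.s. to $\mathbb E\xi_l$ and $\mathbb E\xi_\infty$. Let $l\to\infty$. $\square$

The passage from (b) to (c) adapts the martingale proof of the strong law for $U$-statistics [1].

COROLLARY 3.2. *Let $f\ge0$ be Borel with $f(0)=0$. Each of $F_2(f)$, $H_0(f/q)$ and $H_0(f/\bar h)$ has the form $\theta(P)$, where the key, $B$ and $g$ do not depend on $P$. Consequently, $\sup_{t>0}|R_n(t)-R(t)|\to0$ a.s., and $K_n(f)\to K(f)$ a.s. whenever $K(f)<\infty$.*

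PROOF. When $g$ vanishes outside $B$, $\xi_\infty$ is the value of $g$ at the first record in $B$, or 0 if there is none. Thus Proposition 3.1(a) gives the law of that record.

Take $\kappa_1$ and $B=\{a=2\}$. Let $U$ be the $y$-coordinate of the first record in $B$, with $U=0$ if there is none. Records decrease, so $\pi(y,2)=\mathbb P(U\le y)$, while $m(y,2)=H([0,y])$. Hence the law of $U$ solves (1) with $j=2$, and it equals $F_2$. The choice $g=f(y)\mathbb 1_{\{a=2\}}$ gives $\theta(P)=F_2(f)$.

Take $\kappa_1$ and $B=\{a\ne2\}$, and define $S$ in the same way as $U$. For $a\ne2$ we have $\pi(y,a)=\mathbb P(S\le y)$ and $m(y,a)=h(y)$. So $S$ has law $F_{01}$, by (1). By (2), $\pi/m=1/q$ a.e. on $B$. The choice $g=f(y)\mathbb 1_{\{a=0\}}$ gives $\theta(P)=H_0(f/q)$.

Take $\kappa_2$, $B=\varnothing$ and the same $g$. Then $\pi=1$ and $m(y,0)=\bar h(y)$, so $\theta(P)=H_0(f/\bar h)$.

Proposition 3.1(c) now gives the convergence of $K_n(f)$. It also gives $F_{n2}(J)\to F_2(J)$ a.s. for each interval $J\subset(0,\infty)$. The usual Glivenko–Cantelli argument makes this convergence uniform in $J$. The same holds for $H_n$, and $R(t)=q(t)-H([0,t))$. $\square$

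**4. Strong convergence.** From now on we exclude the trivial case $H_0=0$, so that $p>0$. We denote the left and right endpoints of the support of $H_0$ by $t_{00}$ and $t_{10}$. The following is Theorem 6.2 of [10].

THEOREM 4.1. *For every Borel function $f\ge0$ with $\Lambda(f)<\infty$, we have $\Lambda_n(f)\to\Lambda(f)$ a.s.*

PROOF. We may take $f(0)=0$. For $\varepsilon>0$, let $f'=f\mathbb 1_{\{R>\varepsilon\}}$ and $f''=f-f'$. By Corollary 3.2, a.s. $R/R_n\to1$ uniformly on $\{R>\varepsilon\}$. The ordinary strong law then gives
$$\Lambda_n(f')=\int\frac R{R_n}\,\frac{f'}R\,dH_{n0}\to\Lambda(f')\qquad\text{a.s.}$$
By Lemma 2.1, applied to both $P_n$ and $P$, and by Corollary 3.2,
$$\limsup_n\Lambda_n(f'')\le\lim_n\frac{K_n(f'')}{p_n}=\frac{K(f'')}p\le\frac2p\Lambda(f'')\qquad\text{a.s.}$$
Finally, $\Lambda(f'')\to0$ as $\varepsilon\downarrow0$ along a sequence, by dominated convergence. $\square$

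Let $L$ be the hazard measure given by $L([0,t])=-\ln F((t,\infty])$, with atoms $L(\{t\})=-\ln(1-\Lambda(\{t\}))$. We recover Corollary 6.4 of [10].

COROLLARY 4.2. *The following statements hold almost surely.*

(a) $\sup_{0\le t\le\infty}|F_n([0,t])-F([0,t])|\to0$.

(b) *If $\Lambda([0,t_{10}))<\infty$, then $L_n([0,\cdot])\to L([0,\cdot])$ uniformly on $[0,t_{10})$, and $L_n(\{t_{10}\})\to L(\{t_{10}\})$. Otherwise, the convergence is uniform on $[0,t]$ for every $t<t_{10}$, and $L_n([0,t_{10}))\to\infty$.*

PROOF. (a) Let $J$ be $[0,t]$ or $[0,\infty)$, with $\Lambda(J)<\infty$. Theorem 4.1 and the Glivenko–Cantelli argument show that $\Lambda_n([0,\cdot])\to\Lambda([0,\cdot])$ uniformly on $J$. By (6), $F_n([0,\cdot])\to F([0,\cdot])$ uniformly on $J$. This settles the case where $\Lambda$ is finite.

If $\Lambda$ is infinite, (3) shows that $\Lambda([0,t])$ increases to infinity through finite values as $t\uparrow t_{10}$. Then $F((t,\infty])\le e^{-\Lambda([0,t])}\to0$. Beyond $t$, the error is at most $\max\{F_n((t,\infty]),F((t,\infty])\}$ by monotonicity, and (a) follows.

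(b) By (3), $F((t,\infty])>0$ for $t<t_{10}$, and $F([t_{10},\infty])>0$ if and only if $\Lambda([0,t_{10}))<\infty$. Take logarithms in (a). For the atom, apply Theorem 4.1 to $\mathbb 1_{\{t_{10}\}}$. $\square$

**5. Asymptotic normality.** As in [10], weak convergence, written $\rightsquigarrow$, refers to the supremum norm and the ball $\sigma$-field [11]. By Donsker's theorem, the processes $\sqrt n(H_{nk}-H_k)([0,\cdot])$, $k=0,1,2$, converge jointly to centered Gaussian processes $G_k$. Put $G=G_0+G_1+G_2$.

The first lemma is the familiar differentiation of ratios and product-integrals ([2, 5, 7]). We include the proof because we need the denominator to be differentiable only in $L^1$.

LEMMA 5.1. *Let $\mu_n$ and $\mu$ be finite measures on an interval $I$, and suppose that $a_n=\sqrt n(\mu_n-\mu)([0,\cdot])$ converges uniformly to $a$. The following limits hold uniformly over intervals $J\subset I$.*

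(i) *Let $r_n,r\ge c>0$ have uniformly bounded variation on $I$. If $\|r_n-r\|\to0$ and $\sqrt n(r_n-r)\to\rho$ in $L^1(\mu)$, then*
$$\sqrt n\Bigl(\int_J\frac{d\mu_n}{r_n}-\int_J\frac{d\mu}r\Bigr)\to\int_J\frac{da}r-\int_J\frac\rho{r^2}\,d\mu.$$

(ii) *If the atoms of $\mu_n$ and $\mu$ are at most 1, then*
$$\sqrt n\bigl(\Pi_J(\mu_n)-\Pi_J(\mu)\bigr)\to-\int_J\Pi_{J\setminus\{u\}}(\mu)\,da(u).$$

PROOF. Suppose that $\|b_n\|_v,\|b\|_v\le C$. By (4), for any right-continuous step function $\tilde a$,
$$\Bigl|\int_Jb_n\,da_n-\int_Jb\,da\Bigr|\le2C\bigl(\|a_n-\tilde a\|+\|a-\tilde a\|\bigr)+\|b_n-b\|\,\|\tilde a\|_v.$$
Step functions approximate $a$ uniformly, so the left side tends to zero when $\|b_n-b\|\to0$. For (i), take $b_n=1/r_n$ and note that the expression considered equals
$$\int_J\frac{da_n}{r_n}-\int_J\frac{\sqrt n(r_n-r)}{r\,r_n}\,d\mu.$$
For (ii), take for $b_n$ the integrand of (5) with $\nu=\mu_n$. By (6), it converges uniformly in $u$ and $J$. $\square$

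The second lemma deals with the left endpoint. Its proof uses Hoeffding's device of averaging over disjoint blocks [8], here with blocks of random length.

LEMMA 5.2. *If $t>0$ and $h(t)>0$, then $\mathbb E\,(q_n(t)-q(t))^2\le5/(nh(t))$.*

PROOF. Use the key $\kappa_1$. Let $\xi_n$ be the indicator that $X_1,\dots,X_n$ contain a record with label 2 and $y\ge t$. By Proposition 3.1(b) and the proof of Corollary 3.2,
$$1-q_n(t)=\mathbb E[\xi_n\mid\mathcal S_n],\qquad 1-q(t)=\mathbb E\,\xi_\infty.$$

Cut the infinite sequence after each observation that is $\preceq(t,0)$. Each observation has this property with probability $h(t)$, so we obtain finite i.i.d. blocks. Let $\eta_j$ be the indicator that block $j$, read as a sequence on its own, contains a record with label 2 and $y\ge t$. The $\eta_j$ are i.i.d., and $\eta_1=\xi_\infty$.

Let $l=\lceil nh(t)/2\rceil$ and $C=\{nh_n(t)\ge l\}\in\mathcal S_n$. This is the event that the first $l$ blocks lie within the first $n$ observations, and $\xi_n=\eta_1$ on $C$. Exchanging blocks 1 and $j\le l$ preserves both the law of the sequence and the event $C$. On $C$, this exchange only permutes the first $n$ coordinates. Hence $\mathbb E[\eta_j\mid\mathcal S_n]=\mathbb E[\eta_1\mid\mathcal S_n]$ on $C$, and
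$$1-q_n(t)=\mathbb E\bigl[(\eta_1+\dots+\eta_l)/l\bigm|\mathcal S_n\bigr]\qquad\text{on }C.$$
Since $nh_n(t)$ is binomial, the inequalities of Jensen and Chebyshev give
$$\mathbb E\,(q_n(t)-q(t))^2\le\frac1{4l}+\mathbb P(C^c)\le\frac1{2nh(t)}+\frac4{nh(t)}.\qquad\square$$

For $t>0$ with $h(t)>0$, define
$$\gamma(t)=q(t)\Bigl\{\int_{[t,\infty)}\frac{G(u)}{h(u)}\,M_2(du)-\int_{[t,\infty)}\frac{dG_2(u)}{h(u)}\Bigr\}.$$
This is the process written $G_{3t-}$ in [10].

THEOREM 5.3. *Assume that*
$$\int_{(t_{00},\infty)}\frac{H_2(du)}{H([0,u])}<\infty.\tag{7}$$
*Let $\tau>t_{00}$ satisfy $H_{01}([\tau,\infty))>0$, and put $I=\{t\le\tau:H_0([0,t])>0\}$. Then, in $D[0,\tau]$,*
$$\sqrt n(\Lambda_n-\Lambda)([0,\cdot])\rightsquigarrow V,\qquad \sqrt n(F_n-F)([0,\cdot])\rightsquigarrow W,$$
*where $V$ and $W$ are the centered Gaussian processes*
$$V(t)=\int_{I\cap[0,t]}\frac{dG_0(u)}{R(u)}-\int_{I\cap[0,t]}\frac{\gamma(u)-G(u-)}{R(u)^2}\,H_0(du),$$
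$$W(t)=\int_{[0,t]}\Pi_{[0,t]\setminus\{u\}}(\Lambda)\,dV(u)=F((t,\infty])\int_{[0,t]}\frac{dV(u)}{1-\Lambda(\{u\})}.$$
*If $\Lambda(\{\tau\})=1$, the first expression for $W(\tau)$ gives the meaning of the second.*

PROOF. The interval $I$ carries $H_0$ on $[0,\tau]$, and a.s. it carries $H_{n0}$ there. We first check that $\inf_IR>0$. By Lemma 2.1, $R\ge q\,\bar h(\tau)$ on $I$. If $t_{00}\in I$, then $q\ge h(t_{00})>0$ on $I$. Otherwise $q\ge\Pi_{(t_{00},\infty)}(M_2)$ on $I$. This product is positive by (7), because $1-M_2(\{u\})=h(u)/H([0,u])>0$ for $u>t_{00}$.

By the almost sure representation theorem ([11], Chapter IV), we may assume that $\sqrt n(H_{nk}-H_k)([0,\cdot])\to G_k$ uniformly a.s., for $k=0,1,2$. The law of $(H_{n0},H_{n1},H_{n2})$ is unchanged for each $n$. So Lemma 5.2 remains valid, and by Corollary 3.2 we still have $\|R_n-R\|\to0$ in probability.

Fix $t\in I$ and put $\gamma_n(t)=\sqrt n(q_n(t)-q(t))$. On $[t,\infty)$ the function $H([0,\cdot])$ is bounded away from zero. On that interval, apply Lemma 5.1(i) with $\mu=H_2$ and $r=H([0,\cdot])$, and then Lemma 5.1(ii) with $\mu=M_2$. Using $H([0,u])(1-M_2(\{u\}))=h(u)$, we find that $\gamma_n(t)\to\gamma(t)$ a.s.

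By Lemma 5.2 and Fatou's lemma, $\gamma_n(t)$ and $\gamma(t)$ have second moments at most $5/h(t)$. Hence $\mathbb E|\gamma_n(t)-\gamma(t)|$ tends to zero, by uniform integrability, and it is at most $2\sqrt{5/h(t)}$. This bound is $H_0$-integrable:
$$\int_I\frac{H_0(dt)}{\sqrt{h(t)}}\le\int_I\frac{H_0(dt)}{\sqrt{H_0([0,t])}}\le\int_0^1\frac{du}{\sqrt u}=2.\tag{8}$$
By dominated convergence, $\mathbb E\int_I|\gamma_n-\gamma|\,dH_0\to0$. Thus, in probability,
$$\sqrt n(R_n-R)\to\gamma-G(\cdot-)\qquad\text{in }L^1(I,H_0).$$

Every subsequence has a further subsequence along which this convergence and $\|R_n-R\|\to0$ hold a.s. The variations of $R_n$ and $R$ are at most 2. Along such a subsequence, apply Lemma 5.1(i) on $I$ with $\mu=H_0$ and $r=R$, and then Lemma 5.1(ii) with $\mu=\Lambda$. The two processes of the theorem converge uniformly to $V$ and $W$. The full sequences therefore converge uniformly in probability, and hence weakly.

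Finally, $V$ and $W$ are linear in $(G_0,G_1,G_2)$, and by (8) the integral involving $\gamma$ converges in mean square. So both processes are centered Gaussian. $\square$

REMARK 5.4. Theorem 7.3 of [10] assumes (7) with $H([0,u])^2$ in the denominator, so it is contained in Theorem 5.3. That condition is used in [10] to obtain weak convergence of $\gamma_n$ uniformly down to $t_{00}$, whereas convergence in $L^1(H_0)$ suffices. Condition (7) is strictly weaker. For example, let $T$ be standard exponential and $V_1=\infty$, and let $U_1$ be 0 with probability $1/2$ and standard exponential otherwise. The integral in (7) equals $\ln2$, while the integral in [10] diverges because $H([0,u])\le u$.

REMARK 5.5. The condition on $\tau$ is printed in [10] as $H_{01}([0,\tau))<1$. The proof there uses $F_{01}([\tau,\infty])>0$, which by (2) is equivalent to our condition, and the statement must be read in that way. Indeed, let $T$ be uniform on $[1,2]$, $V_1=\infty$, and $U_1$ uniform on $\{0,3\}$. Then $\tau=2$ satisfies the printed condition, although $\Lambda([0,2])=\infty$.
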